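\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\conn}{\leftrightarrow}

\title{\bf A short proof of the hierarchical upper bound on the critical
two-point function for long-range percolation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
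Join each two points $x\neq y$ of $\Z^d$ by an edge, independently, with
probability $1-\exp(-\beta J(x,y))$, where $J$ is symmetric, integrable,
translation-invariant and at least $c\|x-y\|^{-d-\alpha}$ for some
$0<\alpha<d$. Hutchcroft showed in 2022 that the average of the critical
two-point function over a box of radius $r$ is $O(r^{-d+\alpha})$. We give a
short proof of this theorem with an explicit constant. It rests on an inequality
valid on every weighted graph: if two disjoint sets each contain $S$ connected
pairs in expectation, and every edge between them has weight at least $1/(10S)$,
then the expected number of connected pairs with one point in each set is at
least $S/40$. The only results we quote are the Harris and BK inequalities and
the finiteness of the subcritical susceptibility.

\section{Introduction}

Let $d\geq 1$. By a \textbf{kernel} we mean a symmetric function
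$J:\Z^d\times\Z^d\to[0,\infty)$. It is \textbf{translation-invariant} if
$J(x,y)$ depends only on $y-x$, and such a kernel is \textbf{integrable} if
$\sum_y J(0,y)<\infty$. In \textbf{long-range percolation} with parameter
$\beta\geq0$, the edges $\{x,y\}$ are open independently with probabilities
$1-\exp(-\beta J(x,y))$. We denote the law of the open graph by $\bP_\beta$, call
its components \textbf{clusters}, and write $x\conn y$ when $x$ and $y$ lie in
one cluster. The \textbf{critical value} $\beta_c$ is the infimum of those
$\beta$ for which an infinite cluster has positive probability. Counting paths
shows that $\beta_c>0$ when $J$ is integrable. Throughout, $\|\cdot\|$ is the
$\ell^\infty$ norm and $\Lambda_r=[-r,r]^d\cap\Z^d$.

\medskip
\textbf{Critical exponents.}
Suppose that $J(x,y)$ is of order $\|x-y\|^{-d-\alpha}$ with $0<\alpha<d$.
Berger \cite{Berger} showed that all clusters are then finite at $\beta_c$. The
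\textbf{two-point function} $\bP_{\beta_c}(0\conn x)$ is expected to decay as
$\|x\|^{-d+2-\eta}$, and a prediction going back to Sak \cite{Sak} says that
$2-\eta=\alpha$ for all $\alpha$ below a crossover value. Hutchcroft obtained
power-law upper bounds in \cite{Hpower}, established the predicted decay on the
hierarchical lattice in \cite{Hhier}, and proved the predicted upper bound on
$\Z^d$, averaged over a box, in \cite{Hsharp}. B\"aumler and Berger \cite{BB}
gave a matching lower bound for $\alpha<1$. The averaged upper bound has since
served as an input to the pointwise estimates of \cite{Hpoint} and to the
computation of further exponents in \cite{HII}. We know of no proof of it other
than the original one.

\medskip
\textbf{Our results.}
We give a new proof of the main theorem of \cite{Hsharp}, under the same
hypotheses and with the same dependence on $c\beta_c$.

\begin{theorem}[{\cite[Theorem 1.1]{Hsharp}}]\label{thm:main}
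Fix $d\geq1$, $0<\alpha<d$ and $c>0$. If $J$ is an integrable,
translation-invariant kernel on $\Z^d$ with $J(x,y)\geq c\|x-y\|^{-d-\alpha}$
whenever $x\neq y$, then
\[
\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\bP_{\beta_c}(0\conn x)
\leq \frac{A}{c\beta_c}\,r^{-d+\alpha}\qquad\text{for all } r\geq1,
\]
where $A$ depends only on $d$ and $\alpha$. Consequently $2-\eta\leq\alpha$ when
$\eta$ exists.
\end{theorem}

\begin{remark}
The proof gives $A=2^\alpha L^{d+\alpha}/10$, where $L$ is the least integer
with $L^{d-\alpha}>40$. It also shows that $c\beta_c\leq L^{d+\alpha}/10$, so
that $\beta_c$ is finite.
\end{remark}

\textbf{About the proof.}
We keep the outer strategy of \cite{Hhier,Hsharp}, called there a \emph{runaway
observable argument}. One shows that a quantity which is too large at one scale
stays too large at higher scales, and this is impossible when $\beta<\beta_c$.
Our quantity, as in those papers, is the expected number $S$ of connected pairs
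in a box.

To pass to a higher scale one needs some unrevealed edges with which to join
clusters in different boxes. In \cite{Hsharp} these are obtained by withholding
part of the kernel at all higher levels of an $L$-adic decomposition of $\Z^d$.
This destroys translation invariance, and the withheld edges must eventually be
restored. That proof accordingly requires a selection of ancestrally good blocks,
two compactness arguments and an expansion over scales. It also needs a separate
runaway argument for the largest cluster, based on the universal tightness
theorem of \cite{Hpower}.

The new idea is to withhold edges between \emph{only two boxes at a time}, and
only at the intensity $1/(10S)$ dictated by $S$ itself. This intensity is so low
that each box keeps four fifths of its connected pairs in expectation. It is also
high enough that restoring the edges connects a number of pairs of order $S$
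across the two boxes. The outcome, Proposition~\ref{prop:two}, compares two
expectations under the \emph{original} measure. It can therefore be summed over
all pairs of boxes, and no restricted model has to be followed from scale to
scale. A second moment bound with a one-paragraph proof takes the place of
universal tightness.

The individual steps have clear antecedents. Lemma~\ref{lem:remove} is a standard
use of the BK inequality, as in \cite[Section 2.4]{Hsharp}, and
Lemma~\ref{lem:restore} adapts the combination of sprinkling, truncation and the
Harris inequality in \cite[Section 2.3]{Hsharp}. Lemma~\ref{lem:moment} combines
BK with a familiar way of re-pairing paths in graph theory, and we claim no
novelty for it. It has the form of the Lebowitz inequality for the Ising model
\cite{Lebowitz}, and Aizenman \cite[Section 4]{Aizenman} used BK and tree
diagrams to bound the variance of the same kind of random variable.

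\section{Proof}

\subsection{The number of connected pairs}

Until Section~\ref{sec:main} we work on an arbitrary countable set $V$. Given
symmetric weights $w:V\times V\to[0,\infty)$, \textbf{percolation with weights
$w$} is the random graph $\omega$ containing each edge $\{x,y\}$ independently
with probability $1-e^{-w(x,y)}$. We write $\tau(x,y)=\bP(x\conn y)$, so that
$\tau(x,x)=1$, and for finite sets $B,B'\subseteq V$ we put
\[
T(B,B')=\sum_{x\in B}\sum_{y\in B'}\tau(x,y).
\]
We use two classical inequalities; see \cite[Chapter 2]{Grimmett}.
\begin{itemize}
\item \emph{Harris} \cite{Harris}. If $F$ and $G$ are bounded increasing
functions of $\omega$, then $\bE[FG]\geq\bE F\,\bE G$.
\item \emph{BK} \cite{BK}. The probability that $\omega$ contains a path from $x$
to $y$ and a path from $x'$ to $y'$ with no edge in common is at most
$\tau(x,y)\tau(x',y')$. Paths of length zero are allowed. (Since paths are
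finite, the statement for countable $V$ follows from the one for finite $V$.)
\end{itemize}

\begin{lemma}[Second moment]\label{lem:moment}
Consider percolation with any weights, let $B\subseteq V$ be finite, and let $X$
be the number of ordered pairs $(x,y)\in B^2$ with $x\conn y$. Then
$\bE[X^2]\leq3(\bE X)^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $x_1,\dots,x_4\in B$, not necessarily distinct, and suppose that
$x_1\conn x_2$ and $x_3\conn x_4$. Among all ways of splitting the four indices
into two pairs and joining each pair of points by an open walk, choose one of
least total length. These two walks share no edge. Otherwise, after reversing one
if necessary, they would have the form $a\cdots uv\cdots b$ and
$a'\cdots uv\cdots b'$, and the walks $a\cdots u\cdots a'$ and
$b\cdots v\cdots b'$ would join another pairing using two fewer steps. A union
bound over the three pairings and the BK inequality now give
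\[
\bP(x_1\conn x_2,\ x_3\conn x_4)\leq
\tau(x_1,x_2)\tau(x_3,x_4)+\tau(x_1,x_3)\tau(x_2,x_4)+\tau(x_1,x_4)\tau(x_2,x_3).
\]
Sum this over $x_1,\dots,x_4\in B$.
\end{proof}

\subsection{Lower bounds on connections between two sets}

The following inequality is the heart of the proof.

\begin{prop}\label{prop:two}
Let $B_1,B_2\subseteq V$ be disjoint, finite and non-empty, with
$T(B_1,B_1)=T(B_2,B_2)=S$. If $w(u,v)\geq 1/(10S)$ for all $u\in B_1$ and
$v\in B_2$, then
\[
T(B_1,B_2)\geq \frac{S}{40}.
\]
\end{prop}

Fix $B_1$ and $B_2$ as in the proposition and set $h=1/(10S)$. Let $\xi$ be
percolation with weight $h$ on each edge between $B_1$ and $B_2$ and weight zero
elsewhere. Let $\omega'$ be an independent percolation with weight $w-h$ on each
edge between $B_1$ and $B_2$ and weight $w$ elsewhere. Then
$\omega=\omega'\cup\xi$ is percolation with weights $w$. The symbols $\tau$ and
$T$ will always refer to $\omega$. For $i=1,2$ let
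\[
X_i=\#\bigl\{(x,y)\in B_i^2: x\conn y\text{ in }\omega'\bigr\}.
\]
We deduce the proposition from two lemmas, which measure the cost of removing
$\xi$ and the gain from restoring it.

\begin{lemma}[Removing the edges]\label{lem:remove}
For $i=1,2$ we have $\bE X_i\geq S-2hS\,T(B_1,B_2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Suppose that $x$ and $y$ are connected in $\omega$ but not in $\omega'$. A simple
path from $x$ to $y$ in $\omega$ must then cross an edge of $\xi$, from $u$ to
$v$ say. The parts of the path before and after this step are edge-disjoint and
avoid the edge $\{u,v\}$. The event $\{u,v\}\in\xi$ has probability at most $h$
and is independent of the states in $\omega$ of all other edges. Hence, by BK,
\[
\tau(x,y)-\bP(x\conn y\text{ in }\omega')\leq
h\sum_{(u,v)\in(B_1\times B_2)\cup(B_2\times B_1)}\tau(x,u)\,\tau(v,y).
\]
Summing over $x,y\in B_i$ gives $S-\bE X_i\leq 2h\,T(B_i,B_i)\,T(B_1,B_2)$.
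\end{proof}

\begin{lemma}[Restoring the edges]\label{lem:restore}
We have
\[
T(B_1,B_2)\geq h\,\bE\left[\frac{X_1}{1+hX_1}\right]
\bE\left[\frac{X_2}{1+hX_2}\right].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:restore}]
For $x\in B_i$, let $C_x$ be the set of points of $B_i$ connected to $x$ in
$\omega'$. Then $\sum_{x\in B_i}|C_x|=X_i$ and $|C_x|^2\leq X_i$. Let $x\in B_1$
and $y\in B_2$. If $\xi$ contains any of the $|C_x||C_y|$ edges between $C_x$ and
$C_y$, then $x\conn y$ in $\omega$. Using $1-e^{-t}\geq t/(1+t)$ and then
$|C_x||C_y|\leq |C_x|^2+|C_y|^2\leq X_1+X_2$, we get
\[
\bP(x\conn y\text{ in }\omega\mid\omega')\geq 1-e^{-h|C_x||C_y|}
\geq\frac{h|C_x||C_y|}{1+h|C_x||C_y|}
\geq\frac{h|C_x||C_y|}{(1+hX_1)(1+hX_2)}.
\]
Summing over $x\in B_1$ and $y\in B_2$ and taking expectations gives
\[
T(B_1,B_2)\geq h\,\bE\left[\frac{X_1}{1+hX_1}\cdot\frac{X_2}{1+hX_2}\right].
\]
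Both factors are bounded increasing functions of $\omega'$, so the Harris
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We may assume that $T(B_1,B_2)\leq S$, since otherwise there is nothing to prove.
Lemma~\ref{lem:remove} then gives $\bE X_i\geq S-2hS^2$. Since
$\omega'\subseteq\omega$ we have $\bE X_i\leq S$, so Lemma~\ref{lem:moment}
applied to $\omega'$ gives $\bE[X_i^2]\leq3S^2$. As $t/(1+ht)\geq t-ht^2$ for
$t\geq0$, it follows that
\[
\bE\left[\frac{X_i}{1+hX_i}\right]\geq\bE X_i-h\,\bE[X_i^2]\geq S-5hS^2=\frac S2.
\]
By Lemma~\ref{lem:restore}, $T(B_1,B_2)\geq hS^2/4=S/40$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

We now take $V=\Z^d$ and $w=\beta J$, and write $T_\beta$ for $T$. As in
\cite{Hsharp}, we use the sharpness of the phase transition \cite{AB,DCT} in the
following form: for every integrable, translation-invariant kernel,
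\begin{equation}\label{eq:sharp}
\chi(\beta):=\sum_x\bP_\beta(0\conn x)<\infty\qquad\text{whenever }\beta<\beta_c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the least integer with $L^{d-\alpha}>40$. For $n\geq1$ put
$Q_n=\{1,\dots,n\}^d$ and $S_n(\beta)=T_\beta(Q_n,Q_n)$. We claim that
\begin{equation}\label{eq:claim}
S_n(\beta)\leq\frac{(Ln)^{d+\alpha}}{10c\beta}
\qquad\text{for all $n\geq1$ and $0<\beta<\beta_c$.}
\end{equation}
Fix $0<\beta<\beta_c$ and write $S_n=S_n(\beta)$. Since
$S_n\leq n^d\chi(\beta)$, the positive sequence $S_n/n^{d+\alpha}$ tends to zero
by \eqref{eq:sharp}. Choose $n$ at which it is largest. It suffices to check
\eqref{eq:claim} for this $n$, so suppose that it fails there. Then any two
distinct points $u,v\in Q_{Ln}$ satisfy
\[
\beta J(u,v)\geq c\beta(Ln)^{-d-\alpha}>\frac1{10S_n}.
\]
Partition $Q_{Ln}$ into $L^d$ translates of $Q_n$. Each translate $B$ has
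$T_\beta(B,B)=S_n$, and Proposition~\ref{prop:two} gives
$T_\beta(B,B')\geq S_n/40$ for any two different translates $B$ and $B'$. Summing
over all $L^{2d}$ ordered pairs of translates gives $S_{Ln}\geq L^{2d}S_n/40$,
and so
\[
\frac{S_{Ln}}{(Ln)^{d+\alpha}}\geq\frac{L^{d-\alpha}}{40}\cdot
\frac{S_n}{n^{d+\alpha}}>\frac{S_n}{n^{d+\alpha}}.
\]
This contradicts the choice of $n$ and proves \eqref{eq:claim}.

Since $S_1=1$, the case $n=1$ of \eqref{eq:claim} shows that
$c\beta_c\leq L^{d+\alpha}/10$. The probability $\bP_\beta(x\conn y)$ is the
supremum, over finite sets, of the probability that $x$ and $y$ are connected
inside the set. These are continuous increasing functions of $\beta$, so
$\bP_\beta(x\conn y)$ is left-continuous and \eqref{eq:claim} holds at $\beta_c$
as well.

Finally, let $r\geq1$ and $k=\lfloor r\rfloor$, so that $\Lambda_r$ is a
translate of $Q_{2k+1}$. Each $z\in\Lambda_r$ can be written as $y-x$ with
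$x,y\in\Lambda_r$ in $\prod_{i=1}^d(2k+1-|z_i|)\geq(k+1)^d$ ways. Therefore
\[
\frac1{|\Lambda_r|}\sum_{z\in\Lambda_r}\bP_{\beta_c}(0\conn z)
\leq\frac{S_{2k+1}(\beta_c)}{(2k+1)^d(k+1)^d}
\leq\frac{L^{d+\alpha}}{10c\beta_c}\cdot\frac{(2k+1)^\alpha}{(k+1)^d}
\leq\frac{2^\alpha L^{d+\alpha}}{10c\beta_c}\,r^{-d+\alpha},
\]
where the last step uses $2k+1\leq2(k+1)$, $k+1\geq r$ and $\alpha<d$.
\end{proof}

\section{A corollary for the hierarchical lattice}

Proposition~\ref{prop:two} involves no geometry, and it also yields the upper
bound in the main theorem of \cite{Hhier}. Let $M\geq2$ be an integer. The
\textbf{hierarchical lattice} is the group $\bbH=\bigoplus_{i\geq1}(\Z/M\Z)^d$,
with $\|x\|=M^{\max\{i:x_i\neq0\}}$ for $x\neq0$. For $n\geq0$, let $H_n$ be the
subgroup of order $M^{dn}$ on which all coordinates after the $n$th vanish.
Kernels and $\beta_c$ are defined as before, and \eqref{eq:sharp} holds in this
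setting too \cite{AB,DCT}; see \cite[Section 2.1]{Hhier}.

\begin{corollary}\label{cor:hier}
Fix $0<\alpha<d$ and $c>0$, and let $J$ be an integrable, translation-invariant
kernel on $\bbH$ with $J(x,y)\geq c\|x-y\|^{-d-\alpha}$ whenever $x\neq y$. If
$L=M^k$ is the least power of $M$ with $L^{d-\alpha}>40$, then
\[
\frac1{|H_n|}\sum_{x\in H_n}\bP_{\beta_c}(0\conn x)\leq
\frac{L^{d+\alpha}}{10c\beta_c}\,M^{-(d-\alpha)n}\qquad\text{for all }n\geq0.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
Fix $0<\beta<\beta_c$ and put
\[
s_n=M^{-(d+\alpha)n}\,T_\beta(H_n,H_n)
=M^{-\alpha n}\sum_{x\in H_n}\bP_\beta(0\conn x).
\]
By \eqref{eq:sharp}, this sequence attains its maximum at some $n$. The group
$H_{n+k}$ has diameter $LM^n$ and consists of $L^d$ cosets of $H_n$. If
$s_n>L^{d+\alpha}/(10c\beta)$, then Proposition~\ref{prop:two} applies to any two
of these cosets and gives $s_{n+k}\geq L^{d-\alpha}s_n/40>s_n$, a contradiction.
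Hence $s_m\leq L^{d+\alpha}/(10c\beta)$ for all $m\geq0$. As $s_0=1$, this shows
that $\beta_c<\infty$, and the claim follows on letting $\beta\uparrow\beta_c$.
\end{proof}

\section{Open problems}

\noindent\textbf{Less averaging.}
Our argument, like the original, controls only sums over boxes. When $J(x,y)$ is
of order $\|x-y\|^{-d-\alpha}$, the pointwise form of Theorem~\ref{thm:main} is
known for $\alpha<1$ \cite{Hpoint} and, for sufficiently regular kernels, in the
effectively long-range regime of \cite{HII}. To our knowledge the general case,
posed in \cite{Hsharp}, remains open.

\begin{problem}
Can the method of Proposition~\ref{prop:two} be refined to show that
$\bP_{\beta_c}(0\conn x)=O(\|x\|^{-d+\alpha})$ for all $0<\alpha<d$ when $J(x,y)$
is of order $\|x-y\|^{-d-\alpha}$?
\end{problem}

\end{document}
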